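\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Normal comparison in continuous time and Parisian ruin]{A normal comparison inequality in continuous time and Parisian ruin of general Gaussian risk processes}
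\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We extend Berman's normal comparison inequality from threshold events of a Gaussian vector to arbitrary monotone events of Gaussian processes in continuous time. The bound is dimension-free and requires no path regularity beyond continuity. We use it to remove the Pickands-type local condition from the study of Parisian ruin. For non-differentiable self-similar Gaussian risk processes we find the asymptotics of the ruin probability and the ruin time, and we prove a zero-one law for arbitrary premium functions. For stationary processes we obtain an exponential law for the Parisian ruin time, with an explicit error bound for every level and delay, and a Gumbel law for fixed delays.

\section{Introduction}

Let the accumulated claims of an insurer be given by a centered Gaussian process $\{X_H(t),t\ge0\}$ which has continuous paths, is self-similar with index $H>0$, and satisfies $\Var X_H(t)=t^{2H}$. With initial capital $u>0$ and constants $c>0$, $\beta>H$, the surplus is
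\begin{equation}\label{eq:R}
R_u(t)=u+ct^\beta-X_H(t),\qquad t\ge0.
\end{equation}
Under the Parisian rule \cite{DW08,LCP13} the company fails once its surplus has been negative throughout a period of length $T_u\ge0$, that is, at the time
\[
\tau_u^*=\inf\Big\{t\ge T_u:\ \sup_{s\in[t-T_u,t]}R_u(s)<0\Big\}.
\]
The choice $T_u=0$ gives the classical ruin time $\tau_u$.

H\"usler and Piterbarg \cite{HP99,HP08} found the asymptotics of $\pk{\tau_u<\infty}$ and a normal approximation of $\tau_u$; see also \cite{Die05}. D\c{e}bicki, Hashorva and Ji \cite{DHJ15} did the same for $\tau_u^*$ when the delay is sufficiently short. These results, and later ones such as \cite{DHJ16,JS21,Nov26}, assume that the process has a scaling limit on small time scales. For $X_H$ this is the Pickands-type condition that $1-r$ be regularly varying at $0$ with positive index, where $r$ is the correlation function of the stationary process
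\begin{equation}\label{eq:Y}
Y(s)=e^{-Hs}X_H(e^s),\qquad s\in\R.
\end{equation}

The local condition serves two purposes. It evaluates the probability of ruin in one short interval, which is where Pickands constants arise. It is also needed to show that different intervals contribute independently. The standard tool for the latter is Berman's inequality \cite{Ber64}, \cite[Theorem 4.2.1]{LLR83}: for standardized Gaussian vectors with correlations $r_{ij}$ and $r'_{ij}$, and $\rho_{ij}=|r_{ij}|\vee|r'_{ij}|$,
\begin{equation}\label{eq:Berman}
\Big|\pk{\max_i X_i\le u}-\pk{\max_i X_i'\le u}\Big|
\le\frac1{2\pi}\sum_{i<j}\frac{|r_{ij}-r'_{ij}|}{\sqrt{1-\rho_{ij}^2}}\exp\Big(-\frac{u^2}{1+\rho_{ij}}\Big).
\end{equation}
The right-hand side diverges when a time grid is refined, so one has to know the correct grid in advance. Piterbarg \cite{Pit96} pointed out that \eqref{eq:Berman}, unlike Slepian's inequality, does not carry over directly to continuous time, and he gave a substitute for smooth processes; see the account in \cite{Kra06}. For Parisian ruin with a fixed delay there is a second obstacle. The event is exponentially less likely than a single exceedance, so the terms of \eqref{eq:Berman} are far too large on any grid.

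Our main result, Theorem \ref{T1}, removes both obstacles. Each coordinate in \eqref{eq:Berman} may be replaced by a continuous Gaussian path, and each threshold event by an arbitrary monotone event of that path. The bound keeps its form, as if every event were a half-space of the same probability. In particular, one does not need to know the asymptotics of these probabilities. This matters for fixed delays, where even the tail of the infimum over a single window is known exactly only in special cases \cite{DHN26}. We derive three consequences, none of which uses regular variation of $1-r$:
\begin{itemize}
\item the asymptotics of the ruin probability and of the ruin time for \eqref{eq:R}, extending the two main theorems of \cite{DHJ15};
\item a necessary and sufficient condition for Parisian ruin to recur, for arbitrary premium functions;
\item an exponential law for the Parisian ruin time of a stationary process, for bounded or growing delays, and a Gumbel law for fixed delays.
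\end{itemize}
At this generality the local probability has no closed form, and it enters the statements as a function $q$.

The closest earlier work is that of Muirhead \cite{Mui23}, who decouples two increasing events by pointwise covariances, with an additive error that does not shrink with the probabilities of the events. He also gives a multiplicative bound in terms of the maximal correlation coefficient, which equals $1$ for analytic processes. For refinements of \eqref{eq:Berman} in finite dimension see \cite{Pit96,LS02}, and for Poisson approximation of smooth fields see \cite{BH26}. Our proof combines Gaussian interpolation with the approach of Mossel and Neeman \cite{MN15} and Eldan \cite{Eld15} to Borell's noise stability theorem \cite{Bor85}. It adds two ingredients. Monotonicity confines the martingale integrands to a cone, and a Jacobian identity bounds the measure of the intersection of two boundaries.

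The paper is organized as follows. Section 2 fixes notation and Section 3 states the comparison inequality. Sections 4 and 5 treat the ruin probability and the ruin time. The proofs are in Section 6, except for two auxiliary lemmas that are proved in the Appendix.

\section{Notation}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\Psi=1-\Phi$. For standard normal $\NN_1,\NN_2$ with correlation $\rho\in[0,1]$ put
\[
J_\rho(x,y)=\pk{\Phi(\NN_1)\le x,\ \Phi(\NN_2)\le y},\qquad \LL(x)=x\log(e/x),\qquad x,y\in[0,1].
\]
The function $\LL$ is increasing and $J_\rho$ increases with $\rho$. By the hypercontractive inequality \cite{Nel73},
\begin{equation}\label{eq:J}
xy\le J_\rho(x,y)\le (xy)^{1/(1+\rho)}.
\end{equation}

All Gaussian processes are centered and have continuous paths. Let $X$ be such a process on a compact metric space $I$, with Cameron--Martin space $(\HH,\|\cdot\|)$. For a probability measure $\mu$ on $I$ put $X^\mu=\int X\,d\mu$. The {\it capacity} of $X$ is
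\[
\Capa(X)=\big(\min_\mu\Var X^\mu\big)^{-1}.
\]
If it is finite and $\mu$ is a minimizer, then first-order optimality shows that
\begin{equation}\label{eq:pot}
h_X(t)=\Cov\big(X(t),\Capa(X)X^\mu\big)\quad\text{satisfies}\quad h_X\ge1,\quad\|h_X\|^2=\Capa(X).
\end{equation}
By the Cauchy--Schwarz inequality, $h_X$ has minimal norm among all $h\ge1$. For jointly Gaussian processes $X_1,X_2$ of finite capacity, possibly on different spaces, define
\begin{equation}\label{eq:rho}
\rho(X_1,X_2)=\max_{\mu,\nu}|\Corr(X_1^\mu,X_2^\nu)|\le\sqrt{\Capa(X_1)\Capa(X_2)}\,\sup_{s,t}|\Cov(X_1(s),X_2(t))|,
\end{equation}
the maximum being over probability measures. A Borel set $A\subset C(I)$ is {\it increasing} if $x\in A$ and $y\ge x$ imply $y\in A$. It is {\it monotone} if $A$ or $-A$ is increasing.

Throughout, $Y$ is a stationary Gaussian process on $\R$ with unit variance, correlation function $r$ and spectral measure $\sigma$. Let $\bar r(t)=\sup_{s\ge t}|r(s)|$, let $\kappa(T)$ be the capacity of $Y$ on $[0,T]$, and set
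\[
q(m,T)=\pk{\sup_{t\in[0,1]}\inf_{s\in[0,T]}Y(t+s)>m}.
\]
If $r(t)\to0$ as $t\to\infty$, then $\kappa(T)<\infty$ for every $T$. Indeed, $\sigma$ then has no atoms, while the entire function $\hat\mu$ has at most countably many zeros, so $\Var Y^\mu=\int|\hat\mu|^2d\sigma>0$. {\it Berman's condition} is
\begin{equation}\label{eq:B}
\lim_{t\to\infty}r(t)\log t=0,
\end{equation}
and it implies $\bar r(t)\log t\to0$.

We use freely the Cameron--Martin theorem and the Borell--TIS inequality. We also use that $X/u$ satisfies the large deviation principle in $C(I)$ with speed $u^2$ and good rate function $\|h\|^2/2$; see \cite{Bog98}. The letters $C,c_0,c_1$ denote positive constants.

\section{The comparison inequality}

Let $(X_1,\dots,X_n)$ and $(X_1',\dots,X_n')$ be two jointly Gaussian families, where $X_i$ and $X_i'$ are processes on a compact metric space $I_i$. Put
\begin{align*}
\delta_{ij}&=\sup_{s\in I_i,\,t\in I_j}\big|\Cov(X_i(s),X_j(t))-\Cov(X_i'(s),X_j'(t))\big|,\\
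\rho_{ij}&=\rho(X_i,X_j)\vee\rho(X_i',X_j').
\end{align*}

\begin{theo}\label{T1}
Suppose that $X_i$ and $X_i'$ have the same law, with variances at most $1$ and finite capacity $\kappa_i$. Let $A_i\subset C(I_i)$ be monotone, with $p_i=\pk{X_i\in A_i}\in(0,1)$. Let $\chi=(1_{A_i}(X_i))_{i\le n}$ and $\chi'=(1_{A_i}(X_i'))_{i\le n}$. Then for every $E\subset\{0,1\}^n$
\begin{equation}\label{eq:main}
\big|\pk{\chi\in E}-\pk{\chi'\in E}\big|\le23\sum_{i<j:\ \delta_{ij}>0}\delta_{ij}\Big(\frac{\kappa_i\vee\kappa_j}{1-\rho_{ij}}\Big)^{3/2}\LL\big(J_{\rho_{ij}}(p_i,p_j)\big).
\end{equation}
\end{theo}

One step of the proof is a sharp bound for two events, which will replace the usual double-sum estimates.

\begin{theo}\label{T2}
Let $X_1,X_2$ be jointly Gaussian processes of finite capacity, and $\rho=\rho(X_1,X_2)$. For monotone sets $A_i$ with $p_i=\pk{X_i\in A_i}$,
\[
\pk{X_1\in A_1,\ X_2\in A_2}\le J_\rho(p_1,p_2)\le(p_1p_2)^{1/(1+\rho)}.
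\]
\end{theo}

\begin{remark}
(i) Let each $I_i$ be a point and $A_i=(u,\infty)$, $u\ge1$. With unit variances $\kappa_i=1$, and $\LL(J_\rho(p_i,p_j))\le Ce^{-u^2/(1+\rho)}$ for $\rho$ bounded away from $1$. So \eqref{eq:main} contains \eqref{eq:Berman} in that range, up to a constant.

(ii) The first bound of Theorem \ref{T2} is attained by half-spaces defined by the extremal measures in \eqref{eq:rho}.

(iii) Monotonicity cannot be dropped. If $r(t)=e^{-t^2}$, the paths are analytic, and every event determined by $Y$ on $[0,1]$ is also determined by $Y$ on $[d,d+1]$, however large $d$ is.
\end{remark}

As a first consequence, Berman's condition makes all rare, well separated monotone events asymptotically independent, whatever their form.

\begin{korr}\label{C1}
Assume \eqref{eq:B} and fix $T\ge0$. There are a constant $D$ and a function $\ve(p)$, tending to $0$ as $p\to0$, with the following property. Let $t_1,\dots,t_n$ be at mutual distance at least $D$, and let $A_i\subset C[0,T]$ be monotone with $p_i=\pk{Y(t_i+\cdot)\in A_i}\le p$. Put $\Lambda=\sum p_i$. Then the vector of indicators of these events is within total variation distance $\ve(p)(\Lambda+\Lambda^2)$ of a vector of independent Bernoulli variables with parameters $p_i$.
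\end{korr}

\section{Asymptotics of the Parisian ruin probability}

In this section $Y$ is given by \eqref{eq:Y}. Put
\[
t_u=\Big(\frac{Hu}{c(\beta-H)}\Big)^{1/\beta},\qquad m=\frac{u+ct_u^\beta}{t_u^H},\qquad v=m\sqrt{H(\beta-H)},
\]
and, for $x\in\R$,
\[
L_u(x)=\log\Big(1+\frac{T_u}{t_u}e^{-x/v}\Big),\qquad G_u(x)=\frac{q(m,L_u(x))}{q(m,0)}.
\]
The function $G_u$ is nondecreasing and takes values in $[0,1]$.

\begin{theo}\label{T3}
Suppose that $Y$ is not mean-square differentiable and that $r(t)<1$ for $t\ne0$. Then, as $u\to\infty$,
\begin{equation}\label{eq:cl}
\pk{\tau_u<\infty}=\frac{\sqrt{2\pi}}{v}\,q(m,0)(1+o(1)).
\end{equation}
For every choice of $T_u\ge0$ and every $y\in(-\infty,\infty]$,
\begin{equation}\label{eq:par}
\frac{\pk{v(\tau_u^*-t_u)/t_u<y}}{\pk{\tau_u<\infty}}=\int_{-\infty}^yG_u(x)\varphi(x)\,dx+o(1).
\end{equation}
If moreover $\liminf\pk{\tau_u^*<\infty}/\pk{\tau_u<\infty}>0$, then $v(\tau_u^*-\tau_u)/t_u\to0$ in probability, conditionally on $\tau^*_u<\infty$.
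\end{theo}

\begin{korr}\label{C2}
Under the assumptions of Theorem \ref{T3}, suppose that $G_u(x)\to\theta>0$ for every $x$. Then $\pk{\tau_u^*<\infty}\sim\theta\,\pk{\tau_u<\infty}$, and conditionally on $\tau_u^*<\infty$ the law of $v(\tau_u^*-t_u)/t_u$ converges to the standard normal law. In particular, the classical ruin time is always asymptotically normal.
\end{korr}

\begin{remark}
(i) The function $1-r$ may oscillate or be slowly varying at $0$. The excluded differentiable case satisfies the Pickands condition automatically, with index $2$.

(ii) In the setting of \cite{DHJ15}, $\theta$ is the ratio of the generalized Pickands constant of that paper to the classical one. For general $Y$, a theorem of Lifshits \cite{Lif94} gives $q(m,0)\sim\Psi(m)\,\E\exp(\sup_{[0,1]}mY-m^2/2)$.

(iii) Formula \eqref{eq:par} is an asymptotic equivalence when Parisian and classical ruin have probabilities of the same order, as they do in \cite{DHJ15}. For longer delays it says only that their ratio tends to $0$.
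\end{remark}

We next allow an arbitrary premium function and a delay that depends on time.

\begin{theo}\label{T4}
Assume \eqref{eq:B}. Let $R(t)=u+c(t)-X_H(t)$, where $c(\cdot)$ is continuous. Let $T(\cdot)\ge0$ be continuous with $T(t)=O(t)$ as $t\to\infty$, and put
\[
p_k=\pk{\exists t\in[e^k,e^{k+1}]:\ \sup_{s\in[t,t+T(t)]}R(s)<0},\qquad k\ge0.
\]
The probability that $\sup_{[t,t+T(t)]}R<0$ for arbitrarily large $t$ equals $0$ if $\sum p_k<\infty$, and equals $1$ if $\sum p_k=\infty$.
\end{theo}

For example, take $T\equiv0$ and $u+c(t)=t^H\phi(\log t)$ for $t\ge1$, with $\phi$ nondecreasing. Then ruin recurs almost surely if and only if $\int^\infty q(\phi(s),0)\,ds=\infty$. Under the Pickands condition this is the integral test of \cite{Wat70,PQ73}.

\section{Asymptotics of the Parisian ruin time}

We now consider a stationary surplus $u-Y$, for which ruin is certain and its time is the quantity of interest. By \eqref{eq:Y} this also describes, in logarithmic time, the boundary case $\beta=H$ of \eqref{eq:R} without initial capital and with a delay proportional to time.

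The next theorem is non-asymptotic and applies to any increasing ruin rule. Let $A\subset C[0,T]$ be open and increasing, and put
\[
\tau=\inf\{t\ge0:\ Y(t+\cdot)\in A\},\qquad p=\pk{\tau<1}.
\]
The Parisian rule is $A=\{x:\min x>u\}$. For it $p=q(u,T)$, and ruin is declared at time $\tau+T$.

\begin{theo}\label{T5}
Suppose that $r(t)\to0$ and $0<p<1$. Let $\kappa=\kappa(T+1)$, and let $D$ be the least integer $D\ge2(T+1)$ with $\kappa\bar r(D/2)\le1/8$. Set $n=\lceil p^{-1/2}\rceil$, $\lambda=\pk{\tau<n}/n$ and
\[
\ve=Dp^{1/4}+D^2\kappa^{3/2}\,\bar r\big(p^{-1/4}/2\big)\log(e/p).
\]
Then, with an absolute constant $C$,
\[
\sup_{s\ge0}\big|\pk{\tau>s}-e^{-\lambda s}\big|\le C\sqrt\ve.
\]
\end{theo}

Under \eqref{eq:B} and for bounded $T$, we have $\ve\to0$ as $p\to0$, uniformly in $A$. Under polynomial decay of $r$ the delay may be arbitrary.

\begin{korr}\label{C3}
Suppose that $0\le r(t)\le Ct^{-a}$ for $t>0$ and some $a\in(0,1)$. For the Parisian rule with any $u\ge1$ and any $T\ge0$,
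\[
\sup_{s\ge0}\big|\pk{\tau>s}-e^{-\lambda s}\big|\le C'q(u,T)^{a/9},
\]
where $C'$ depends only on $r$ and $a$. The bound tends to $0$ as $u+T\to\infty$.
\end{korr}

Finally, we describe the capital needed to avoid ruin up to a distant horizon $S$. Let $F:C[0,T]\to\R$ be increasing, Lipschitz and positively homogeneous, with $F(1)>0$. The minimum gives Parisian ruin, and quantiles of the occupation measure give cumulative Parisian ruin. With $\HH$ the Cameron--Martin space of $Y$ on $\R$, put
\[
M_S=\sup_{t\in[0,S]}F(Y(t+\cdot)),\qquad \kappa_F=\inf\{\|h\|^2:\ h\in\HH,\ F(h|_{[0,T]})\ge1\}\in(0,\infty).
\]

\begin{theo}\label{T6}
Assume \eqref{eq:B}. There are constants $b_S\sim\sqrt{2\log S/\kappa_F}$ such that
\[
\lim_{S\to\infty}\pk{\sqrt{2\kappa_F\log S}\,(M_S-b_S)\le x}=\exp(-e^{-x}),\qquad x\in\R.
\]
For $F=\min$ we have $\kappa_F=\kappa(T)$, and any $b_S$ with $Sq(b_S,T)\to1$ may be used. In this case the Parisian rule satisfies $\pk{q(u,T)\tau>s}\to e^{-s}$ for $s\ge0$, as $u\to\infty$.
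\end{theo}

For $T=0$ and under the Pickands condition this is the classical theorem of \cite{Pic69}, \cite[Chapter 12]{LLR83}. Already in that case \eqref{eq:B} cannot be weakened to $r(t)=O(1/\log t)$; see \cite{MY75}. Our interest is in $T>0$, where $M_S$ is neither a convex nor a concave functional of the path.

\section{Proofs}

Let $\mathcal S(I)$ be the class of functions $f:C(I)\to(0,1)$ that depend on finitely many values $x(t_1),\dots,x(t_d)$, are nondecreasing in each of them, and are smooth with bounded derivatives of all orders. We write $|\nabla f|$ for the sum of the partial derivatives. The first lemma is proved in the Appendix.

\begin{lem}\label{L1}
Let $X$ have finite capacity, and let $A$ be increasing with $0<\pk{X\in A}<1$. There are $f_k\in\mathcal S(I)$, $k\ge1$, with $f_k(X)\to1_A(X)$ almost surely.
\end{lem}

\begin{lem}\label{L2}
Let $X_1,X_2$ be jointly Gaussian with capacities at most $\kappa<\infty$, and let $\rho(X_1,X_2)\le\rho<1$. Let $f\in\mathcal S(I_1)$ and $g\in\mathcal S(I_2)$ be evaluated at $X_1$ and $X_2$, respectively. Then
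\begin{equation}\label{eq:two}
\E(fg)\le J_\rho(\E f,\E g).
\end{equation}
If all variances are at most $1$, then also
\begin{equation}\label{eq:dens}
\E\big(|\nabla f|\,|\nabla g|\big)\le8\sqrt2\,\Big(\frac{\kappa}{1-\rho}\Big)^{3/2}\LL\big(\E(fg)\big).
\end{equation}
\end{lem}

\pf{Lemma \ref{L2}} Restricting a process to a subset increases neither its capacity nor $\rho$. So we may assume that $I_1$ and $I_2$ are finite.

To prove \eqref{eq:two} we may take $\rho>0$, by continuity. Let $(Z_1(t),Z_2(t))$, $t\in[0,1]$, be a Brownian motion whose value at time $1$ has the law of $(X_1,X_2)$. Let $M_1(t)$ and $M_2(t)$ be the conditional expectations of $f(Z_1(1))$ and $g(Z_2(1))$ given the past at time $t$. By It\^o's formula, $dM_i=\mu_i(t)\cdot dZ_i$, where $\mu_i(t)$ is the conditional expectation of the gradient of $f$ or $g$. These vectors have nonnegative entries. Writing $d\langle M_i\rangle=v_i^2dt$ with $v_i\ge0$, we therefore get from \eqref{eq:rho}
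\[
d\langle M_1,M_2\rangle\le\rho\,v_1v_2\,dt.
\]
Let $s=\Phi^{-1}(x)$ and $s'=\Phi^{-1}(y)$, and let $\varphi_\rho$ be the density of $(\NN_1,\NN_2)$ at $(s,s')$. Differentiating $\partial_xJ_\rho=\Phi\big((s'-\rho s)/\sqrt{1-\rho^2}\big)$ and its symmetric counterpart gives
\[
\partial_{xx}J_\rho=-\frac{\rho\varphi_\rho}{\varphi(s)^2},\qquad
\partial_{xy}J_\rho=\frac{\varphi_\rho}{\varphi(s)\varphi(s')},\qquad
\partial_{yy}J_\rho=-\frac{\rho\varphi_\rho}{\varphi(s')^2}.
\]
Hence the drift of $J_\rho(M_1,M_2)$ is at most
\[
-\frac{\rho\varphi_\rho}2\Big(\frac{v_1}{\varphi(s)}-\frac{v_2}{\varphi(s')}\Big)^2\le0.
\]
Being bounded, this process is a supermartingale. By \eqref{eq:J}, $\E(fg)\le\E J_\rho(f,g)\le J_\rho(\E f,\E g)$.

We turn to \eqref{eq:dens}. For probability measures $\mu,\nu$ and $\theta\in[0,1]$,
\[
\Var\big(\theta X_1^\mu\pm(1-\theta)X_2^\nu\big)\ge(1-\rho)\big(\theta^2\Var X_1^\mu+(1-\theta)^2\Var X_2^\nu\big)\ge\frac{1-\rho}{2\kappa}.
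\]
Put $a=\sqrt{2\kappa/(1-\rho)}\ge1$, and apply \eqref{eq:pot} to the two processes $(X_1,\pm X_2)$ on the disjoint union of $I_1$ and $I_2$. We obtain linear functionals $\xi_\pm$ of $X=(X_1,X_2)$ with $\Var\xi_\pm\le a^2$, such that the vectors $h_\pm=\Cov(X,\xi_\pm)$ satisfy
\[
h_+\ge1\ \text{ on }I_1\cup I_2,\qquad h_-\ge1\ \text{ on }I_1,\qquad h_-\le-1\ \text{ on }I_2.
\]
Since the variances are at most $1$, also $|h_\pm|\le a$. Let $\partial_\pm$ be the derivative in the direction $h_\pm$. Gaussian integration by parts reads $\E\partial_\pm V=\E(\xi_\pm V)$. The signs of $h_\pm$ give
\[
2|\nabla f|\,|\nabla g|\le\partial_-f\,\partial_+g-\partial_+f\,\partial_-g=\partial_-(f\,\partial_+g)-\partial_+(f\,\partial_-g).
\]
Moreover, $|\partial_-g|\le a|\nabla g|\le a\,\partial_+g$ and $0\le f\,\partial_+g\le\partial_+(fg)$. With the Lipschitz function $w=|\xi_-|+a|\xi_+|$, two integrations by parts yield
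\[
2\,\E\big(|\nabla f|\,|\nabla g|\big)\le\E\big(f(\xi_-\partial_+g-\xi_+\partial_-g)\big)\le\E\big(w\,\partial_+(fg)\big)=\E\big(fg\,(w\xi_+-\partial_+w)\big).
\]
Here $|\partial_+w|\le a^2+a^3\le2a^3$ and $w|\xi_+|\le a(\xi_-^2+3\xi_+^2)/2$. Let $P=\E(fg)$. Since $fg\le1$ and $\E\exp(\xi_\pm^2/4a^2)\le\sqrt2$, Jensen's inequality under the density $fg/P$ gives
\[
\E(fg\,\xi_\pm^2)\le4a^2P\log(\sqrt2/P).
\]
Altogether,
\[
2\,\E\big(|\nabla f|\,|\nabla g|\big)\le a^3P\big(8\log(\sqrt2/P)+2\big)\le8a^3\LL(P),
\]
which is \eqref{eq:dens}. \QED

\pf{Theorems \ref{T1} and \ref{T2}} Changing the sign of $X_i$ and $X_i'$ affects none of $\kappa_i,\rho_{ij},\delta_{ij}$. So we may assume that all $A_i$ are increasing. Theorem \ref{T2} is trivial if $\rho=1$ or some $p_i\in\{0,1\}$. Otherwise it follows from \eqref{eq:two}, Lemma \ref{L1} and \eqref{eq:J}.

For Theorem \ref{T1} we may assume that $\rho_{ij}<1$ whenever $\delta_{ij}>0$, and that the two families are independent. Take $f_i\in\mathcal S(I_i)$ and put
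\[
V(x_1,\dots,x_n)=\sum_{z\in E}\prod_{i=1}^nf_i(x_i)^{z_i}\big(1-f_i(x_i)\big)^{1-z_i}.
\]
As a function of $(f_1,\dots,f_n)\in[0,1]^n$, $V$ is affine in each variable and takes values in $[0,1]$. Its mixed second derivatives are thus bounded by $2$. Denote by $\partial_{i,s}$ the derivative in $x_i(s)$. Then
\[
|\partial_{i,s}\partial_{j,t}V|\le2\,\partial_{i,s}f_i\;\partial_{j,t}f_j,\qquad i\ne j.
\]
Let $X_{i,\theta}=\sqrt\theta X_i+\sqrt{1-\theta}X_i'$. By Gaussian integration by parts, the derivative in $\theta$ of $\E V(X_{1,\theta},\dots,X_{n,\theta})$ is one half of the sum of the expected second derivatives of $V$, weighted by the differences of the covariances. These differences vanish for $i=j$. Hence
\[
|\E V(X)-\E V(X')|\le2\sum_{i<j}\delta_{ij}\int_0^1\E\big(|\nabla f_i(X_{i,\theta})|\,|\nabla f_j(X_{j,\theta})|\big)\,d\theta.
\]
The process $X_{i,\theta}$ has the law of $X_i$, and the cross-covariances are affine in $\theta$. So $\rho(X_{i,\theta},X_{j,\theta})\le\rho_{ij}$. By Lemma \ref{L2}, for $\delta_{ij}>0$ the integrand is at most
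\[
8\sqrt2\,\Big(\frac{\kappa_i\vee\kappa_j}{1-\rho_{ij}}\Big)^{3/2}\LL\big(J_{\rho_{ij}}(\E f_i,\E f_j)\big).
\]
Now let $f_i$ approach $1_{A_i}$ as in Lemma \ref{L1}. The same sequence works for $X_i$ and $X'_i$. Since $16\sqrt2<23$, bounded convergence gives \eqref{eq:main}. \QED

\pf{Corollary \ref{C1}} Choose $D\ge2T+2$ with $\kappa(T)\bar r(D/2)\le1/8$. Discard events of probability $0$, and apply Theorem \ref{T1} with independent $X_i'$. Consider a pair with $p_i\le p_j$ and $d=|t_i-t_j|$. We have $\delta_{ij}\le\bar r(d/2)$ and, by \eqref{eq:rho}, $\rho_{ij}\le\rho_d:=\kappa(T)\bar r(d/2)\le1/8$. By \eqref{eq:J} the corresponding term is at most
\[
C\,\bar r(d/2)\,p_j\,p_i^{1-2\rho_d}\log(e/p_i).
\]
If $p_i\ge d^{-2}$, then $d\ge p^{-1/2}$, so $\bar r(d/2)\log(e/p_i)=o(1)$ uniformly as $p\to0$. The term is then $o(1)p_ip_j$. If $p_i<d^{-2}$, the term is at most $Cp_jp_i^{2/3}\le Cp^{1/15}p_jd^{-6/5}$. Summation gives the claim. \QED

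The proof of Theorem \ref{T3} needs to control small changes of the level. Let $X$ have variances at most $1$ and capacity $\kappa$, and let $A$ be increasing with $\pk{X\in A}=\Psi(z)$. Then
\begin{equation}\label{eq:level}
\Psi(z+x\sqrt\kappa)\le\pk{X-x\in A}\le\Psi(z+x),\qquad x\ge0.
\end{equation}
For the upper bound, the Gaussian isoperimetric inequality \cite{Bog98} says that enlarging a set by the ball of radius $x$ in $\HH$ raises $\Phi^{-1}$ of its measure by at least $x$. Since $|h|\le\|h\|$, this enlargement of $A+x$ lies in $A$; compare \cite{Mui23}. For the lower bound, a shift by $h\in\HH$ changes $\Phi^{-1}$ of the measure by at most $\|h\|$ \cite{KL98}, and $X-xh_X\in A$ implies $X-x\in A$.

Put
\[
\pi(w,m,\ell)=\pk{\sup_{t\in[0,w]}\inf_{s\in[0,\ell]}Y(t+s)>m}.
\]

\begin{lem}\label{L3}
Under the assumptions of Theorem \ref{T3}, fix $w,\eta>0$ and let $m\to\infty$.
\begin{itemize}
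\item[(i)] The probability that $Y$ exceeds $m$ at two points of $[0,w/m]$ at distance at least $\eta/m$ is $o(q(m,0)/m)$. Moreover, $q(m,\eta/m)=o(q(m,0))$.
\item[(ii)] Uniformly in $\ell\ge0$ and in bounded $x\ge0$,
\[
\pi(w/m,m+x/m,\ell)=\frac wm\big(e^{-x}q(m,\ell)+o(q(m,0))\big).
\]
\item[(iii)] For large $m$ and all $x\ge0$, $\pi(w/m,m+x/m,0)\le e^{-x/2}\pi(w/m,m,0)$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{L3}} Let $\pi_0=\pi(w/m,m,0)$. By the Borell--TIS inequality, $\Psi(m)\le\pi_0\le e^{-(m-C)^2/2}$, so $\Psi^{-1}(\pi_0)\sim m$. Since $\Psi(z+y)\le e^{-zy}\Psi(z)$ for $y,z\ge0$, claim (iii) follows from \eqref{eq:level}.

Consider two intervals in $[0,1]$ of length $w/m$, separated by a gap $d$. Their union has diameter $\Delta=d+2w/m$. Let $\rho$ be the coefficient \eqref{eq:rho} of the restrictions of $Y$ to them. By Theorem \ref{T2}, for large $m$ the probability that $Y$ exceeds $m$ on both intervals is at most
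\begin{equation}\label{eq:pair}
\pi_0^{2/(1+\rho)}\le\pi_0\exp\big(-m^2(1-\rho)/6\big).
\end{equation}
Put $Q(z)=\int_{|\omega|\le z}\omega^2\sigma(d\omega)$. As $Y$ is not differentiable, $Q(z)\to\infty$. Choose $d_0\in(0,1)$ such that $r>0$ on $[0,d_0]$ and $Q(1/d_0)>0$.

Suppose first that $\Delta\le d_0$. Move the origin to the middle of the gap, and let $\mu,\nu$ be probability measures on the two intervals. Their correlation is positive. With $a_\mu=(\Var Y^\mu)^{-1/2}\ge1$,
\[
1-\Corr(Y^\mu,Y^\nu)=\frac12\int|a_\mu\hat\mu-a_\nu\hat\nu|^2d\sigma.
\]
For $|\omega|\le1/\Delta$ the imaginary parts of $\hat\mu(\omega)$ and $\hat\nu(\omega)$ have opposite signs, and each has modulus at least $\sin(|\omega|d/2)\ge|\omega|d/4$. Hence
\begin{equation}\label{eq:gap}
1-\rho\ge d^2Q(1/\Delta)/8.
\end{equation}
Suppose next that $\Delta>d_0$. Note that $|r(t)|<1$ for $t\ne0$, since $r(t)=-1$ would give $r(2t)=1$. So \eqref{eq:rho} gives $1-\rho\ge c_0$ for large $m$.

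Now place $N=\lfloor m/(w+\eta)\rfloor$ intervals of length $w/m$ in $[0,1]$, with gaps $\eta/m$. For intervals that are $j$ places apart, the two bounds show that $m^2(1-\rho)\ge c_1j^2$. For fixed $j$, \eqref{eq:gap} gives $m^2(1-\rho)\to\infty$. By dominated convergence, the sum of \eqref{eq:pair} over all pairs is $o(N\pi_0)$. A window above $m$ can start in an interval only if $Y$ exceeds $m$ there. So Bonferroni's inequalities give, uniformly in $\ell$,
\[
N\pi(w/m,m,\ell)-o(N\pi_0)\le q(m,\ell)\le\lceil m/w\rceil\,\pi(w/m,m,\ell).
\]
Taking $\ell=0$ shows that $\pi_0=O(q(m,0)/m)$. Since $\eta$ is arbitrary, (ii) follows for $x=0$.

For (i), split $[0,w/m]$ into a fixed number of equal intervals of length at most $\eta/(3m)$. The two points lie in intervals with a gap of at least $\eta/(3m)$. So \eqref{eq:pair}, \eqref{eq:gap} and (ii) with $x=0$ give the first claim. A window of length $\eta/m$ contains two such points, which gives the second.

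It remains to prove (ii) for $x>0$. If $\ell\ge1/m$, both sides are negligible by (i). Let $\ell<1/m$ and $\ve>0$. If $\pi(w/m,m,\ell)<\ve\pi_0$, then so is $\pi(w/m,m+x/m,\ell)$. Otherwise $z=\Psi^{-1}(\pi(w/m,m,\ell))\sim m$. The event depends on an interval of length $O(1/m)$, whose capacity tends to $1$. Thus \eqref{eq:level} gives
\[
\pi(w/m,m+x/m,\ell)=\Psi\big(z+x(1+o(1))/m\big)\sim e^{-x}\pi(w/m,m,\ell).
\]
Letting $\ve\to0$ completes the proof. \QED

\pf{Theorem \ref{T3}} Substitute $t=t_ue^s$. By stationarity of $Y$ we may identify $R_u(t)<0$ with $Y(s)>m\gamma(s)$, where
\[
\gamma(s)=\frac{\beta-H}{\beta}e^{-Hs}+\frac H\beta e^{(\beta-H)s}.
\]
We have $\gamma(0)=1$, $\gamma'(0)=0$, $\gamma''(0)=H(\beta-H)$ and $\inf\gamma''>0$. Hence $\gamma(s)\ge1+c_0s^2$ for all $s$, and locally uniformly in $x$
\[
m\gamma(x/v)=m+\frac{x^2/2+o(1)}{m}.
\]
Let $\Gamma_u$ be the set of $x$ such that $Y>m\gamma$ on $[x/v,\,x/v+L_u(x)]$. Then $\tau_u^*=t_u\exp(\inf\Gamma_u/v)+T_u$. Put $\epsilon_u=q(m,0)/v$. We sum Lemma \ref{L3}(iii) over intervals of length $1/v$. For integers $K\ge1$ and large $u$ this gives
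\begin{equation}\label{eq:tail}
\pk{\exists s:\ |s|\ge K/v,\ Y(s)>m\gamma(s)}\le C\epsilon_u\sum_{k\ge K}e^{-c_1k^2}.
\end{equation}
We claim that for $-K<y\le K$
\begin{equation}\label{eq:centre}
\pk{\Gamma_u\cap[-K,y]\ne\emptyset}=\epsilon_u\Big(\int_{-K}^yG_u(x)e^{-x^2/2}dx+o(1)\Big).
\end{equation}
Passing to subsequences, we may assume that $vT_u/t_u$ either stays bounded away from $0$ or tends to $0$. In the first case Lemma \ref{L3}(i) shows that both sides of \eqref{eq:centre} are $o(\epsilon_u)$ for every $K$. With \eqref{eq:tail} we get $\pk{\tau^*_u<\infty}=o(\epsilon_u)$, and $G_u\to0$ pointwise.

In the second case, split $[-K,y]$ into intervals $[x_j,x_{j+1}]$ of small length $w$. On all windows that start in $[x_j/v,x_{j+1}/v]$, the barrier is at least $m$ and equals $m+(x_j^2/2+O(w))/m$, with a constant depending only on $K$. The lengths of these windows lie between $L_u(x_{j+1})$ and $L_u(x_j)$. By Lemma \ref{L3}(ii), the left-hand side of \eqref{eq:centre} is at most
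\[
\epsilon_u\Big(\sum_jw\,e^{-x_j^2/2+O(w)}G_u(x_{j+1})+o(1)\Big).
\]
For a lower bound, shorten each interval by the factor $1-w$ and apply Bonferroni's inequality. The joint terms are $o(\epsilon_u)$ by Lemma \ref{L3}(i). This gives the same expression with $G_u(x_j)$ in place of $G_u(x_{j+1})$. Since $G_u$ is monotone with values in $[0,1]$, both sums differ from the integral by $O(w)$. Letting $w\to0$ proves \eqref{eq:centre}.

In this second case, if ruin occurs outside the event in \eqref{eq:tail}, then $v(\tau_u^*-t_u)/t_u=\inf\Gamma_u+o(1)$. Letting $K\to\infty$, we obtain in both cases
\[
\pk{v(\tau_u^*-t_u)/t_u<y}=\epsilon_u\Big(\int_{-\infty}^yG_u(x)e^{-x^2/2}dx+o(1)\Big),\qquad y\in(-\infty,\infty].
\]
The choice $T_u=0$, $y=\infty$ gives \eqref{eq:cl}, and then \eqref{eq:par} follows.

Finally, suppose that $\tau_u^*<\infty$ and $v(\tau_u^*-\tau_u)/t_u>\eta$. Then either the event in \eqref{eq:tail} occurs or, for large $u$, $Y$ exceeds $m$ at two points of $[-K/v,K/v]$ at distance at least $\eta/(2v)$. By Lemma \ref{L3}(i), and letting $K\to\infty$, this has probability $o(\epsilon_u)$. The last assertion follows. \QED

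Corollary \ref{C2} follows from \eqref{eq:par} by dominated convergence.

\pf{Theorem \ref{T4}} The convergent case is the Borel--Cantelli lemma. Suppose that $\sum p_k=\infty$. The event $B_k$ defining $p_k$ is an open increasing event of $Y$ on $[k,k+L]$, for a fixed $L$. Let $\ve>0$. By \eqref{eq:rho} and \eqref{eq:B} there is an integer $D\ge2$ such that two of these windows whose indices differ by $d\ge D$ have
\[
\rho\le\min(1/8,\ \ve/\log d).
\]
Restrict $k$ to a residue class modulo $D$ on which the series diverges. For $i\ne j$ in this class with $p_i\le p_j$, Theorem \ref{T2} gives $\pk{B_i\cap B_j}\le p_jp_i^{1-2\rho}$. With $d=|i-j|$, this is at most $e^{4\ve}p_ip_j$ if $p_i\ge d^{-2}$, and at most $p_jd^{-3/2}$ otherwise. So the partial sums $\Lambda_n$ of the series satisfy
\[
\sum_{i,j\le n}\pk{B_i\cap B_j}\le e^{4\ve}\Lambda_n^2+C\Lambda_n.
\]
By the Kochen--Stone lemma \cite{KS64}, the probability that infinitely many $B_k$ occur is at least $\limsup_n\Lambda_n^2/\sum_{i,j\le n}\pk{B_i\cap B_j}\ge e^{-4\ve}$. Now let $\ve\to0$. \QED

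\pf{Theorem \ref{T5}} We use the classical scheme of long blocks and short gaps \cite{LLR83}. We may assume that $\ve$, and hence $p$, is smaller than a suitable absolute constant. Let $B_k$ be the event that $Y(t+\cdot)\in A$ for some $t\in[k,k+1]$. It is an increasing event of $Y$ on $[k,k+1+T]$. Since $A$ is open, $\{\tau<n\}=B_0\cup\dots\cup B_{n-1}$ and $\pk{B_k}=p$.

If $|k-l|=d\ge D$, the two windows are at distance at least $d/2$, so $\rho\le\kappa\bar r(d/2)\le1/8$. By Theorem \ref{T2},
\begin{equation}\label{eq:169}
\pk{B_k\cap B_l}\le p^{16/9},\qquad|k-l|\ge D.
\end{equation}
Apply Bonferroni's inequality to $B_0,B_D,B_{2D},\dots$. Since $np^{7/9}\le1$, we get $p/(2D)\le\lambda\le p$.

Put $x=\ve^{-1/4}$ and let $s\le x/\lambda$, so that $ps\le2Dx$. Let $n'=\lceil p^{-1/4}\rceil\ge D$ and $N=\lfloor s/(n+n')\rfloor$. Form $N$ groups of $n$ consecutive indices, starting at $0$ and separated by $n'$ unused indices. The number of unused indices in $[0,s]$ is at most $s+1-Nn$, and
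\begin{equation}\label{eq:unused}
p(s+1-Nn)\le p(Nn'+n+n'+1)\le4Dxp^{1/4}+5p^{1/2}\le9\ve x.
\end{equation}
So $\pk{\tau>s}$ is within $9\ve x$ of the probability that no $B_k$ with $k$ in a group occurs.

Apply Theorem \ref{T1} to these events, where the second family uses an independent copy of $Y$ for each group. Pairs within a group have $\delta_{kl}=0$. There are at most $s^2$ other pairs. They have $\delta_{kl}\le\bar r(n'/2)$ and $\rho_{kl}\le\kappa\bar r(n'/2)\le\ve/\log(e/p)$, so $\LL(J_{\rho_{kl}}(p,p))\le Cp^2\log(e/p)$. The right-hand side of \eqref{eq:main} is therefore at most
\[
C(ps)^2\kappa^{3/2}\bar r(n'/2)\log(e/p)\le C\ve x^2.
\]
For the second family the probability that no event occurs is $(1-n\lambda)^N$. This differs from $e^{-Nn\lambda}$ by at most $N(n\lambda)^2\le2xp^{1/2}$. Also $\lambda(s-Nn)\le9\ve x$ by \eqref{eq:unused}. The total error is at most $C\ve x^2=C\sqrt\ve$.

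For $s>x/\lambda$, monotonicity shows that both $\pk{\tau>s}$ and $e^{-\lambda s}$ are at most $e^{-x}+C\sqrt\ve$. Since $e^{-x}\le2/x^2=2\sqrt\ve$, the proof is complete. \QED

\pf{Corollary \ref{C3}} Split $[0,T+1]$ into $N\le C(T+1)$ intervals on each of which all correlations are at least $1/2$. As $r\ge0$, the Cauchy--Schwarz inequality gives $\Var Y^\mu\ge1/(2N)$. So $\kappa\le C(T+1)$ and $D\le C(T+1)^{1/a}$.

Let $T\ge2$. If $\tau<1$, then the average of $Y$ over $[1,T]$ exceeds $1$. This average has variance at most $CT^{-a}$, so $p\le\exp(-c_0T^a)$. Hence $T+1\le C\log^{1/a}(e/p)$ for all $T$, and $\ve\le Cp^{a/4}\log^C(e/p)$. Theorem \ref{T5} gives the bound. It tends to $0$ because $p\le\exp(-c_0T^a)$ for $T\ge2$, and $p\le q(u,0)$. \QED

The last proof uses the following lemma, which is proved in the Appendix. For the supremum it is classical \cite{Lif94}, and for the infimum it is due to Hashorva and Novikov \cite{HN26}. Those cases rest on convexity or concavity, which is not available here.

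\begin{lem}\label{L4}
Let $X$ be a Gaussian process on $I$, and let $F:C(I)\to\R$ be Lipschitz and positively homogeneous. Suppose that $\kappa=\inf\{\|h\|^2:F(h)\ge1\}\in(0,\infty)$, and put $P(u)=\pk{F(X)>u}$. Then, as $u\to\infty$, $\log P(u)\sim-\kappa u^2/2$ and $P(u+x/u)/P(u)\to e^{-\kappa x}$, locally uniformly in $x\in\R$.
\end{lem}

\pf{Theorem \ref{T6}} Apply Theorem \ref{T5} with $A=\{F>u\}$, and write $\lambda(u)$ for the rate. By \eqref{eq:B}, $\ve\to0$ as $u\to\infty$. Thus, uniformly in $S>0$,
\begin{equation}\label{eq:MS}
\pk{M_S\le u}=e^{-S\lambda(u)}+o(1).
\end{equation}
Put $q_L(u)=\pk{M_L>u}$, so that $p=q_1(u)$. For a fixed integer $L$ we have $n\lambda\le\lceil n/L\rceil q_L$. Taking blocks of length $L$ separated by gaps $D$, Bonferroni's inequality and \eqref{eq:169} give $n\lambda\ge\lfloor n/(L+D)\rfloor q_L-n^2p^{16/9}$. As $np^{16/9}=o(p)$,
\begin{equation}\label{eq:lam}
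(1-o(1))\frac{q_L(u)}{L+D}\le\lambda(u)\le(1+o(1))\frac{q_L(u)}L.
\end{equation}

The functional $M_L$ is Lipschitz and positively homogeneous. Since $\HH$ is shift invariant, its constant in Lemma \ref{L4} is $\kappa_F$ for every $L>0$. Letting $L\to\infty$ in \eqref{eq:lam}, we get
\[
\log\lambda(u)\sim-\kappa_Fu^2/2,\qquad\lambda(u+x/u)/\lambda(u)\to e^{-\kappa_Fx},
\]
the latter locally uniformly. So $b_S=\inf\{u\ge1:S\lambda(u)\le1\}$ satisfies $S\lambda(b_S)\to1$. Any $b_S$ with this property has $\kappa_Fb_S\sim\sqrt{2\kappa_F\log S}$, and \eqref{eq:MS} gives the Gumbel limit.

Now let $F=\min$, so that $\kappa_F=\kappa(T)$ by \eqref{eq:pot}. It remains to show that $\lambda(u)\sim q_1(u)=q(u,T)$. By \eqref{eq:lam} it suffices to prove $q_L\sim Lq_1$ for every integer $L$.

Fix $\eta\in(0,1/2)$. Consider the closed set of paths that are at least $1$ on two windows $[t,t+T]$ and $[t',t'+T]$, where $t,t'\in[0,L]$ and $t'-t\ge\eta$. We claim that its rate is larger than $\kappa(T)/2$. Otherwise it contains some $h\in\HH$ with $\|h\|^2\le\kappa(T)$. Then $h(t+\cdot)$ and $h(t'+\cdot)$ both have minimal norm in the closed convex set of elements of $\HH$ that are at least $1$ on $[0,T]$. So they coincide, and $h$ is periodic. This is impossible, because $r(t)\to0$ forces every element of $\HH$ to vanish at infinity.

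By the large deviation upper bound, the probability that two windows above $u$ start in $[0,L]$ at distance at least $\eta$ is therefore $o(q_\eta(u))$. Bonferroni's inequality for intervals separated by gaps $\eta$ now gives
\[
q_1\ge(1-o(1))\lfloor1/(2\eta)\rfloor q_\eta,\qquad q_L\ge(1-o(1))Lq_{1-\eta}\ge(1-o(1))L(q_1-q_\eta).
\]
Since $q_L\le Lq_1$ and $\eta$ is arbitrary, $q_L\sim Lq_1$. \QED

\section{Appendix}

\pf{Lemma \ref{L1}} As in \cite{Mui23}, consider the threshold
\[
\Theta(x)=\sup\{y\in\R:\ x-y\in A\}.
\]
It is finite because $A$ is neither empty nor the whole space. It is increasing and satisfies $\Theta(x+y)=\Theta(x)+y$ for constants $y$, so it is $1$-Lipschitz. Also $\{\Theta>0\}\subset A\subset\{\Theta\ge0\}$. Since $h_X\ge1$, the events $\{\Theta(X+sh_X)=0\}$, $s\in\R$, are disjoint, so one of them is null. By the Cameron--Martin theorem, $\pk{\Theta(X)=0}=0$.

Let $t_1,\dots,t_d$ be a $1/k$-net of $I$, and let $\psi_1,\dots,\psi_d$ be a continuous partition of unity with $\psi_j$ supported within distance $2/k$ of $t_j$. With independent standard normal $W_j$, put
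\[
f_k(x)=\pk{\Theta\Big(\sum_{j=1}^d\big(x(t_j)+W_j/(kd)\big)\psi_j\Big)>0}.
\]
This is the Gaussian convolution of the indicator of a nontrivial increasing subset of $\R^d$, so $f_k\in\mathcal S(I)$. The argument of $\Theta$ tends to $x$ uniformly, in probability. Hence $f_k(x)\to1_A(x)$ whenever $\Theta(x)\ne0$. \QED

\pf{Lemma \ref{L4}} By homogeneity the sets $\{F>1\}$ and $\{F\ge1\}$ have the same rate, which gives the first claim.

The set $\mathcal K=\{h:F(h)\ge1,\ \|h\|^2=\kappa\}$ is compact in $C(I)$. It is also compact in $\HH$, because uniform convergence in $\mathcal K$ implies weak convergence and the norms are constant. Orthonormalize a dense sequence of point evaluations. This gives continuous linear functionals $\xi_j$ such that the $\xi_j(X)$ are independent standard normal and the $e_j=\Cov(X(\cdot),\xi_j(X))$ form an orthonormal basis of $\HH$. Put $\Pi z=\sum_{j\le N}\xi_j(z)e_j$. Given $\delta>0$, choose $N$ so large that the open set
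\[
U=\Big\{z\in C(I):\ \|z-\Pi z\|_\infty<\delta,\ \ \Big|\sum_{j\le N}\xi_j(z)^2-\kappa\Big|<\delta\Big\}
\]
contains $\mathcal K$. The closed set $\{F\ge1\}\setminus U$ has rate larger than $\kappa/2$. Hence $B=\{z:F(z)>u,\ z/u\in U\}$ satisfies $\pk{X\in B}\sim P(u)$.

Fix $s\in\R$, put $\ve=s/u^2$, and let $\mathcal D z=z+\ve\Pi z$. This map multiplies $\xi_1,\dots,\xi_N$ by $1+\ve$ and leaves $z-\Pi z$ unchanged. A change of variables in $\R^N$ gives
\[
\pk{X\in\mathcal DB}=(1+\ve)^N\,\E\Big(1_B(X)\,e^{-(\ve+\ve^2/2)\sum_{j\le N}\xi_j(X)^2}\Big)\ge e^{-s\kappa-|s|\delta-o(1)}P(u).
\]
Let $\ell$ be the Lipschitz constant of $F$. For $z\in B$ and large $u$,
\[
F(\mathcal Dz)\ge F\big((1+\ve)z\big)-\ell|\ve|\delta u>u+(s-\ell|s|\delta)/u.
\]
Given $x$, take $s>x$, let $\delta\to0$, and then let $s\downarrow x$. We obtain
\[
\liminf_{u\to\infty}P(u+x/u)/P(u)\ge e^{-\kappa x},\qquad x\in\R.
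\]
For the reverse bound put $u'=u+x/u$. For any $\eta>0$ and large $u$ we have $u\le u'-(x-\eta)/u'$. The bound just proved, applied at $u'$, gives $P(u)\ge(1-o(1))e^{\kappa(x-\eta)}P(u')$. So the limit is $e^{-\kappa x}$. The convergence is locally uniform because $P$ is monotone and the limit is continuous. \QED

\end{document}
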